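\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Complex Structures on Foliations]{An Obstruction to Complex Structures on Foliations without Compact Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit codimension-one foliations of closed $5$-manifolds that carry no leafwise complex structure, although their tangent bundles are complex and every leaf is dense, simply connected, and diffeomorphic to a complex surface. The obstruction concerns complex structures with bounded derivatives on an infinite cyclic cover of a closed $4$-manifold $X$. If the cover is defined by a rational homology $3$-sphere, such a structure exists only when $b_1(X)=1$ and $X$ is definite. If the cover has infinite first Betti number, every such structure fibers properly over a Riemann surface. The complex structure is assumed to be neither periodic nor K\"ahler.
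\end{abstract}

\maketitle

\section{Introduction}

In \cite{VdV} Van de Ven found closed almost complex $4$-manifolds with no complex structure, and Yau \cite{Y} later gave parallelizable examples. Open manifolds behave differently. By a theorem of Gromov \cite{G1} (see also \cite{La}), every almost complex structure on an open $4$-manifold is homotopic to an integrable one.

Foliations of closed manifolds lie between these two cases. A \emph{leafwise complex structure} on a foliation $\F$ of $M$ is a complex structure on the bundle $T\F$ that is smooth and integrable on each leaf, and is continuous on $M$ together with all its leafwise derivatives. A Levi-flat CR structure is the same thing as a smooth structure of this kind in codimension one. Meersseman-Verjovsky \cite{MV1, MV2} showed that Lawson's foliation of $S^5$ is not Levi-flat; see also \cite{De}. Their argument starts from the compact leaf. This leaves the question of whether anything other than homotopy theory obstructs a leafwise complex structure when no leaf is compact. For leafwise symplectic structures such obstructions were found by Bertelson \cite{Be}. To our knowledge none was known in the complex case. We give one here.

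Let $X$ be a closed connected orientable smooth $4$-manifold and $\xi\in H^1(X;\Z)$ a primitive class. Denote by $\X$ the associated infinite cyclic cover, and by $X_n$ the $n$-fold cyclic cover. A \emph{cross-section} is a closed connected hypersurface $Y\subset X$ Poincar\'e dual to $\xi$. We call a complex structure $J$ on $\X$ \emph{bounded} if
\[
\sup |\nabla^kJ|<\infty \quad\text{for every } k\geq 0
\]
with respect to a metric lifted from $X$. Now represent $\xi$ by a map $\varphi: X\to\R/\Z$ and choose an irrational number $\vartheta$. The closed form
\begin{equation}\label{fol}
ds-\vartheta\, d\varphi
\end{equation}
defines a foliation $\F(X,\xi)$ of $X\times\R/\Z$. Its tangent bundle is the pullback of $TX$, and every leaf is a dense copy of $\X$. By compactness, a leafwise complex structure on $\F(X,\xi)$ restricts to a bounded complex structure on $\X$.

\begin{thm}\label{Main1}
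Suppose that $\xi$ has a cross-section which is a rational homology sphere. If $\X$ admits a bounded complex structure $J$, then $b_1(X)=1$, and $b^+(X)=0$ in the orientation given by $J$. In particular, if $\F(X,\xi)$ admits a leafwise complex structure, then $b_1(X)=1$ and $X$ is definite.
\end{thm}

The assertion about $b_1$ comes from a structure theorem that needs no hypothesis on the cross-section. By a \emph{bounded fibration} we mean a proper holomorphic surjection from $(\X,J)$ to a noncompact Riemann surface whose fibers are connected and have uniformly bounded diameter in $\X$.

\begin{thm}\label{Main2}
If $b_1(\X)=\infty$, then every bounded complex structure on $\X$ admits a bounded fibration.
\end{thm}

For complete K\"ahler manifolds, fibration theorems of this type are due to Gromov \cite{G2}, Arapura-Bressler-Ramachandran \cite{ABR}, and Napier-Ramachandran \cite{NR}. In Theorem \ref{Main2} no K\"ahler metric is given, and $J$ need not descend to any closed manifold.

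Theorem \ref{Main1} answers the question above, already for simply connected leaves.

\begin{cor}\label{examples}
Let $X=(S^1\times S^3)\,\#\,a\,\CP^2\,\#\,b\,\overline{\CP}{}^2$ with $a$ even, and let $\xi$ generate $H^1(X;\Z)$. The leaves of $\F(X,\xi)$ are dense and simply connected. The bundle $T\F(X,\xi)$ has a complex structure whose restriction to each leaf is homotopic to an integrable one. The foliation admits a leafwise complex structure if and only if $ab=0$.
\end{cor}

Theorem \ref{Main2} also settles the existence problem for bounded complex structures when the Euler characteristic is negative.

\begin{prop}\label{ruled}
Suppose $\chi(X)<0$. Then $\X$ admits a bounded complex structure if and only if some $X_n$ is diffeomorphic to a complex surface. In that case $n$ can be chosen so that $X_n$ is a ruled surface, possibly blown up.
\end{prop}

\begin{rem}
We do not prove a general converse to Theorem \ref{Main1}. The manifolds it allows include the surfaces of class VII, for which the global spherical shell conjecture is proved in the recent preprints \cite{O, VII}. Our proofs use no classification of compact surfaces.
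\end{rem}

\subsection{Outline}
Section \ref{Pre} fixes notation and collects elementary facts. Section \ref{Crit} shows that a large supply of localized holomorphic forms with functionally dependent ratios produces a bounded fibration. The proof counts vanishing conditions in the manner of Siegel \cite{Si}. Section \ref{One} constructs localized holomorphic $1$-forms and proves Theorem \ref{Main2}. Since $J$ is not periodic, the Fourier-Laplace method of Taubes \cite{T} is not available, and we use the maximum principle instead. The passage from a scalar equation to holomorphic forms is familiar from compact Hermitian surfaces (see \cite{Bu, Ga}), and the vanishing of wedge products is the isotropic subspace argument of Catanese \cite{Cat}. Section \ref{Two} constructs localized holomorphic $2$-forms and proves Theorem \ref{Main1} by a Hodge index argument. Section \ref{App} contains the proofs of Corollary \ref{examples} and Proposition \ref{ruled}.

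\section{Preliminaries}\label{Pre}

\subsection{The Infinite Cyclic Cover}
Homology has real coefficients unless stated otherwise. Since $\xi$ is primitive it has a cross-section $Y$, and $X\setminus Y$ is connected. Let $T$ generate the deck group. Choose a smooth function $\tau:\X\to\R$ with $\tau\circ T=\tau+1$ such that the integers are regular values and the hypersurfaces $Y_i=\tau^{-1}(i)$ are the lifts of $Y$. For an interval $I$ we write $W_I=\tau^{-1}(I)$. A \emph{window} is an interval $I=[j,j']$ with integer endpoints $j<j'$, and we put $I^+=[j-1,j'+1]$. For a window, $W_I$ is a compact connected manifold with boundary $Y_j\sqcup Y_{j'}$.

\begin{lem}\label{classes}\hfill
\begin{enumerate}
\item[\upshape (i)] Suppose $b_1(\X)=\infty$. For each $d$ there is $k(d)$ such that, for every window $I$ of length $k(d)$, there is a $d$-dimensional space of closed real $1$-forms which are supported in the interior of $W_I$ and which injects into $H^1(W_I)$.
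\item[\upshape (ii)] If $\chi(X)<0$, then $b_1(\X)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W=W_{[0,k]}$. The kernel of $H_1(W)\to H_1(\X)$ comes from $\partial W$, so it has dimension at most $2b_1(Y)$. Hence $b_1(\X)=\infty$ exactly when $b_1(W)$ is unbounded in $k$. The image of $H^1(W,\partial W)\to H^1(W)$ has codimension at most $2b_1(Y)$, which gives (i). For (ii), we have $b_3(W)=\dim H^1(W,\partial W)\leq b_1(W)+1$. Therefore $k\chi(X)=\chi(W)\geq -2b_1(W)$.
\end{proof}

\subsection{Bounded Complex Structures}
Fix a bounded complex structure $J$ and orient $\X$ and $X$ by it. If $g_0$ is a metric lifted from $X$, then $g=\frac12(g_0+g_0(J\cdot,J\cdot))$ is Hermitian, is uniformly equivalent to $g_0$, and has bounded derivatives. Let $\omega$ be its fundamental form. Norms are taken with respect to $g$, and $\|\cdot\|$ is the $L^2$ norm. The interior elliptic estimates and Harnack inequalities used below hold on all translates of a fixed compact set with the same constants.

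By the Arzel\`a-Ascoli theorem the translates $(T^n)^*J$ form a precompact set in $C^\infty_{loc}$. Every element of its closure is again a bounded complex structure inducing the same orientation. We call it a \emph{limit} of $J$.

We say that a form vanishes to order $m$ at a point if its $(m-1)$-jet is zero there.

\begin{lem}\label{order}
There is an integer $m$ with the following property. Let $\sigma\neq 0$ be a holomorphic $1$-form or $2$-form on $(\X,J)$ such that $|\sigma|$ attains its maximum at a point $x$. Then $\sigma$ does not vanish to order $m$ at any point $y$ with $\tau(y)=\tau(x)$.
\end{lem}

\begin{proof}
Otherwise there are forms $\sigma_i$ with $\max|\sigma_i|=|\sigma_i(x_i)|=1$ which vanish to order $i$ at points $y_i$ with $\tau(y_i)=\tau(x_i)$. Translate so that $\tau(x_i)\in[0,1]$ and pass to a convergent subsequence. The limit form is holomorphic for a limit of $J$. It has norm $1$ at one point and vanishes to infinite order at another, which is impossible.
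\end{proof}

\subsection{First Integrals}

\begin{lem}\label{integral}
Let $F$ be a nonconstant holomorphic function on a connected complex surface, and let $\phi$ be a meromorphic function with $d\phi\wedge dF=0$. Then $\phi$ is a holomorphic map to $\CP^1$, and it is locally constant on each level set of $F$.
\end{lem}

\begin{proof}
Suppose $\phi$ is indeterminate at $q$. For each $c\in\C$ there is an irreducible curve germ through $q$ on which $\phi=c$. At a general point of this germ there are coordinates $(z_1,z_2)$ with $\phi=c+z_1^e$. Then $dF\wedge dz_1=0$, so $F$ is constant on the germ. Thus $\{F=F(q)\}$ contains infinitely many germs at $q$, which is absurd.

The same computation with the roles exchanged shows that $\phi$ is constant on each irreducible component of a level set of $F$. The second assertion follows by continuity.
\end{proof}

We use the Stein factorization in the following form.

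\begin{thm}[Stein, Cartan \cite{Car}]\label{Stein}
Let $F$ be a nonconstant holomorphic map from a connected complex manifold to $\CP^1$. Suppose that every connected component of every fiber is compact. Then $F=F'\circ\pi$, where $\pi$ is a proper holomorphic surjection with connected fibers onto a Riemann surface $B$, and $F':B\to\CP^1$ is holomorphic.
\end{thm}

\section{A Fibration Criterion}\label{Crit}

\begin{dfn}\label{pencil}
Let $r=1$ or $2$. A set $\mathcal{S}$ of holomorphic $r$-forms on $(\X,J)$ is a pencil family if the following two conditions hold.
\begin{enumerate}
\item[\upshape (i)] For each $d$ there is $\rho(d)$ such that, for every $j\in\Z$, the set $\mathcal{S}$ contains a real vector space of dimension $d$ in which every form attains its maximal norm at a point with $|\tau-j|\leq\rho(d)$.
\item[\upshape (ii)] There is a nonzero $\sigma_0\in\mathcal{S}$ such that every $\sigma\in\mathcal{S}$ equals $\phi_\sigma\sigma_0$ for a meromorphic function $\phi_\sigma$, and $d\phi_\sigma\wedge d\phi_{\sigma'}=0$ for all $\sigma,\sigma'\in\mathcal{S}$.
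\end{enumerate}
\end{dfn}

\begin{prop}\label{criterion}
If $(\X,J)$ has a pencil family, then it admits a bounded fibration.
\end{prop}

\begin{proof}
By (i) with $d=3$, some $F=\phi_{\sigma_1}$ is nonconstant. Its points of indeterminacy form a discrete set, and each is resolved by finitely many blow-ups. We obtain a proper modification $\mu:\widehat X\to\X$ on which $F$ is a holomorphic map to $\CP^1$.

Let $\Gamma\subset\widehat X$ be a connected component of a fiber. We show that $\Gamma$ is compact. We may assume that $\mu(\Gamma)$ is not a point, and after a M\"obius transformation that $F(\Gamma)=0$. Choose a general point $q\in\Gamma$ off the exceptional curves, and coordinates centered at $q$ in which $F=z_1^e$. Let $o$ be the order of vanishing of $\sigma_0$ along $\{z_1=0\}$. By (ii), near $q$ we have
\[
\phi_\sigma=z_1^{-o}\,h_\sigma(z_1),
\]
where $h_\sigma$ is holomorphic and depends linearly on $\sigma$.

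Let $m$ be as in Lemma \ref{order}, and suppose that the first $me+o+1$ Taylor coefficients of $h_\sigma$ vanish. Then $\phi_\sigma/F^m$ vanishes at $q$. By Lemma \ref{integral} it vanishes on all of $\Gamma$ and is holomorphic near $\Gamma$. Hence $\sigma=(\phi_\sigma/F^m)F^m\sigma_0$ vanishes to order $m$ at each point of $\mu(\Gamma)$ that was not blown up. These points are dense in $\mu(\Gamma)$, so $\sigma$ vanishes to order $m$ at every point of $\mu(\Gamma)$.

Put $d=2(me+o+1)+1$. Every $d$-dimensional real space in $\mathcal{S}$ contains a nonzero form that satisfies these conditions. By (i) and Lemma \ref{order}, the interval $\tau(\mu(\Gamma))$ cannot contain $[j-\rho(d),j+\rho(d)]$ for any integer $j$. Therefore
\begin{equation}\label{range}
\operatorname{length}\tau(\mu(\Gamma))\leq 2\rho(d)+1,
\end{equation}
and $\Gamma$ is compact.

Theorem \ref{Stein} now gives a proper map $\pi:\widehat X\to B$ with connected fibers. The Riemann surface $B$ is noncompact because $\widehat X$ is. So $\pi$ is constant on the fibers of $\mu$ and descends to $\X$.

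The curves on which $dF$ or $\sigma_0$ vanishes are countable in number. Thus $e=1$ and $o=0$ for all but countably many fibers of $\pi$, and for these fibers the bound (\ref{range}) is uniform. Since $\pi$ is an open map, the same bound holds for every fiber. A bound on the variation of $\tau$ bounds the diameter.
\end{proof}

\begin{lem}\label{essential}
If $(\X,J)$ admits a bounded fibration, then $b_1(Y)>0$ for every cross-section $Y$.
\end{lem}

\begin{proof}
Let $\pi:\X\to B$ be the fibration and $\Sigma$ a regular fiber. We claim that $[\Sigma]\neq0$ in $H_2(\X)$. It suffices to prove this in $\pi^{-1}(B')$, where $B'\subset B$ is a compact connected subsurface containing $\pi(\Sigma)$ whose boundary misses the critical values.

The boundary of $B'$ is nonempty. Hence $B'$ can be shrunk, by an isotopy fixed near the critical values, to a union of disjoint small disks and bands, with all critical values at centers of disks. The preimage of a disk retracts to the central fiber. Its second homology is freely generated by the irreducible components, and a regular fiber is a positive combination of them. So over each disk there is a cohomology class that takes the value $1$ on regular fibers. The preimage of a band is homotopy equivalent to $\Sigma$, and the classes agree in $H^2(\Sigma)=\R$ at its two ends. By the Mayer-Vietoris sequence they extend over the bands. This proves the claim.

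There are regular fibers on both sides of $Y_0$, and they are homologous. By the Mayer-Vietoris sequence again, $[\Sigma]$ lies in the image of $H_2(Y_0)$. Hence $b_1(Y)=b_2(Y)>0$.
\end{proof}

\section{Holomorphic $1$-Forms over Periodic Manifolds}\label{One}

\subsection{A Scalar Equation}
For a real $1$-form $b$ write $Jb=-b\circ J$, so that $b+iJb$ has type $(1,0)$. If $b$ is closed, then $dJb$ is a real $(1,1)$-form. Define a function $Q(b)$ and an operator $P$ by
\[
dJb\wedge\omega=Q(b)\,\omega^2,\qquad Pf=Q(df).
\]
Then $P$ is a real, uniformly elliptic operator of second order. Its coefficients have bounded derivatives, and it has no term of order zero.

\begin{lem}\label{scalar}
There are constants $C,\delta>0$ with the following property. Let $I$ be a window and $V$ a real vector space of dimension $d+1$. Let $q$ be a linear map from $V$ to the smooth real functions supported in the interior of $W_I$. Then there are a $d$-dimensional subspace $V'\subset V$ and bounded functions $f_a$, depending linearly on $a\in V'$, such that $Pf_a=q(a)$ and
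\begin{equation}\label{decay1}
|df_a(x)|\leq Ce^{-\delta\dist(\tau(x),I)}\sup_{\partial W_I}|df_a| \qquad\text{for } x\notin W_{I^+}.
\end{equation}
The higher derivatives of $f_a$ also decay exponentially.
\end{lem}

\begin{proof}
Write $I=[j,j']$ and fix $x_0\in W_I$. For an integer $R\geq2$ consider $P$ on $W_{[j-R,\,j'+R]}$ with the Neumann boundary condition. This problem has index zero. Its kernel consists of the constants, by the strong maximum principle and Hopf's boundary point lemma \cite[Chapters 3 and 6]{GT}. So its cokernel has dimension one. Hence there is a $d$-dimensional space $E_R$ of pairs $(a,f)$ such that $f$ solves the Neumann problem $Pf=q(a)$ and $f(x_0)=0$.

By the same two principles, for $j'\leq i<j'+R$ the maximum and minimum of $f$ on $W_{[i,\,j'+R]}$ are attained on $Y_i$. The corresponding statement holds to the left of $W_I$.

Choose a basis of $E_R$ that is orthonormal for $|a|^2+\|f\|^2_{L^2(W_{I^+})}$. Interior estimates bound its members on $W_I$, and the previous paragraph bounds them everywhere, independently of $R$. Along a subsequence $R\to\infty$ the bases converge in $C^\infty_{loc}$. The limits span a $d$-dimensional space $E$ of pairs $(a,f)$ with $Pf=q(a)$ on $\X$ and $f(x_0)=0$. Each such pair satisfies
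\begin{equation}\label{maxp}
\sup_{W_{[i,\infty)}}f=\max_{Y_i}f=:M_i,\qquad \inf_{W_{[i,\infty)}}f=\min_{Y_i}f=:m_i\qquad (i\geq j'),
\end{equation}
and similarly on the left. In particular $f$ is bounded and attains its maximum on $W_I$. If $a=0$, the strong maximum principle gives $f=0$. So $E$ is the graph of a linear map $a\mapsto f_a$ over a $d$-dimensional subspace $V'$.

For $i\geq j'$ apply the Harnack inequality on $Y_{i+1}\subset W_{[i,i+2]}$ to the nonnegative solutions $M_i-f$ and $f-m_i$. With a constant $H>1$ independent of $i$ we get
\[
M_i-m_{i+1}\leq H(M_i-M_{i+1}),\qquad M_{i+1}-m_i\leq H(m_{i+1}-m_i).
\]
Adding these gives
\[
M_{i+1}-m_{i+1}\leq\frac{H-1}{H+1}\,(M_i-m_i).
\]
Since $Y$ is connected, $M_{j'}-m_{j'}$ is at most a uniform multiple of $\sup_{Y_{j'}}|df|$. By (\ref{maxp}) and interior estimates, each derivative of $f$ on $W_{[i+1,i+2]}$ is bounded by a uniform multiple of $M_i-m_i$. The left end is treated in the same way.
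\end{proof}

\subsection{The Fibration Theorem}

\begin{proof}[Proof of Theorem \ref{Main2}]
Fix $d$ and a window $I$ of length $k(d+1)$. Let $V$ be the space of closed forms given by Lemma \ref{classes}(i). Apply Lemma \ref{scalar} with $q=-Q$, and for $a\in V'$ put
\[
b=a+df_a,\qquad \alpha=b+iJb.
\]
Since $Q(b)=0$, the real $(1,1)$-form $dJb$ is primitive, hence anti-self-dual. Stokes' theorem and the exponential decay give
\[
\|dJb\|^2=-\int_{\X}dJb\wedge dJb=0.
\]
Thus $\alpha$ is a closed holomorphic $1$-form. The map $a\mapsto\alpha$ is injective, because $b$ is not exact when $a\neq0$.

Let $\mathcal{S}$ consist of all the forms $\alpha$ obtained in this way, for all $d$ and $I$. Outside the interior of $W_I$ we have $b=df_a$. So (\ref{decay1}) shows that $|\alpha|=\sqrt2\,|b|$ attains its maximum at a point where $\dist(\tau,I)\leq\max(1,\delta^{-1}\log C)$. This verifies Definition \ref{pencil}(i).

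Suppose that $\alpha_1,\alpha_2\in\mathcal{S}$ come from disjoint windows, and write $\re\alpha_i=b_i=a_i+df_i$. Then $a_1\wedge a_2=0$, so
\[
b_1\wedge b_2=d(f_1b_2-f_2a_1).
\]
The primitive on the right decays exponentially. By Stokes' theorem and a comparison of types,
\[
0=\int_{\X}b_1\wedge b_2\wedge\bar\alpha_1\wedge\bar\alpha_2=\frac14\int_{\X}\alpha_1\wedge\alpha_2\wedge\overline{\alpha_1\wedge\alpha_2}.
\]
Hence $\alpha_1\wedge\alpha_2=0$. For arbitrary $\alpha_1,\alpha_2\in\mathcal{S}$, choose a nonzero $\alpha_3\in\mathcal{S}$ from a window disjoint from both of theirs. Both are proportional to $\alpha_3$ on a dense set, so again $\alpha_1\wedge\alpha_2=0$.

Fix a nonzero $\alpha_0\in\mathcal{S}$. Every $\alpha\in\mathcal{S}$ now equals $\phi_\alpha\alpha_0$ with $\phi_\alpha$ meromorphic. Since both forms are closed, $d\phi_\alpha\wedge\alpha_0=0$. This verifies Definition \ref{pencil}(ii), and Proposition \ref{criterion} applies.
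\end{proof}

\section{Holomorphic $2$-Forms over Periodic Manifolds}\label{Two}

Throughout this section $Y$ is a rational homology sphere. The Mayer-Vietoris sequence gives
\begin{equation}\label{split}
H_2(\X)=\bigoplus_i H_2(W_{[i,i+1]}),\qquad H^2_c(\X)=\bigoplus_i H^2(W_{[i,i+1]}).
\end{equation}
Each summand carries the intersection form of $X$, and $H^2_c(\X)\to H^2(\X)$ is injective.

\subsection{Localized Harmonic Forms}
Let $w$ be a closed real $2$-form with compact support. The closed $L^2$ forms in the de Rham class of $w$ form a closed affine subspace of $L^2$. Let $h_w$ be its element of least norm. It depends linearly on $w$, and it is closed and coclosed. Its self-dual part is therefore closed, and we write it as
\begin{equation}\label{sd}
h_w^+=\re\Omega_w+u_w\,\omega,
\end{equation}
where $\Omega_w$ has type $(2,0)$ and $u_w$ is a real function. If $u_w=0$, then $\Omega_w$ is holomorphic.

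\begin{lem}\label{harmonic}\hfill
\begin{enumerate}
\item[\upshape (i)] There are $C,\delta>0$ such that $|h_w(x)|\leq Ce^{-\delta\dist(\tau(x),I)}\|w\|$ whenever $I$ is a window and $w$ is supported in $W_I$.
\item[\upshape (ii)] We have $\int w\wedge w\leq\|h_w^+\|^2=\int w\wedge h_w^+$.
\item[\upshape (iii)] The linear map $w\mapsto u_w$ has rank at most one.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $I=[j,j']$ and $h=h_w$. For $i\geq j'$ put $E_i=\int_{\tau\geq i}|h|^2$. On $W_{[i,i+1]}$ the form $h$ is exact, so $h=d\beta$ there with $\|\beta\|^2\leq C_1(E_i-E_{i+1})$. Let $\eta$ be the translate of a fixed cut-off function that is $1$ near $Y_i$ and $0$ near $Y_{i+1}$. Replace $h$ by $d(\eta\beta)$ on $W_{[i,i+1]}$ and by $0$ on $W_{[i+1,\infty)}$. By (\ref{split}) this truncation has the same periods as $h$. Minimality gives $E_i\leq C_2(E_i-E_{i+1})$, with $C_2$ independent of $i$. So $E_i$ decays geometrically, starting from $E_{j'}\leq\|w\|^2$. The left end is similar, and interior estimates give the pointwise bound.

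(ii) Truncate $h$ on both ends, farther and farther out. The truncations converge to $h$ in $L^2$. Since $H_c^2(\X)\to H^2(\X)$ is injective, each differs from $w$ by the differential of a compactly supported form. Hence $\int h\wedge\zeta=\int w\wedge\zeta$ for every closed $L^2$ form $\zeta$. Taking $\zeta=h^+$ gives the equality. Taking $\zeta=w$ and $\zeta=h$ gives $\int w\wedge w=\|h^+\|^2-\|h^-\|^2$.

(iii) Suppose that $u_{w_1}$ and $u_{w_2}$ are linearly independent. Choose compactly supported functions $v_1,v_2$ for which the matrix $\int u_{w_k}v_l\,\omega^2$ is invertible. Lemma \ref{scalar} gives a nonzero $v$ in their span and a function $f$ with $Pf=v$ whose derivatives decay exponentially. Since $dJdf$ has type $(1,1)$, Stokes' theorem gives
\[
\int u_{w_k}v\,\omega^2=\int h^+_{w_k}\wedge dJdf=0\qquad (k=1,2).
\]
This is a contradiction.
\end{proof}

\begin{cor}\label{twoforms}
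Suppose $b^+(X)>0$. There are constants $C_d$ and, for all $j\in\Z$ and $d\geq1$, a real $d$-dimensional space $\mathcal{H}(j,d)$ of holomorphic $2$-forms satisfying
\begin{equation}\label{decay2}
|\Omega(x)|\leq C_d\,e^{-\delta|\tau(x)-j|}\,\|\Omega\|<\infty.
\end{equation}
\end{cor}

\begin{proof}
Choose a closed form $w_0$ supported in the interior of $W_{[0,1]}$ with $\int w_0\wedge w_0=1$. Consider the span of its $d+1$ translates in $W_{[j,\,j+d+1]}$. On this span $\int w\wedge w\geq c\|w\|^2$, with $c>0$ independent of $j$. By Lemma \ref{harmonic}(iii), $u_w=0$ on a subspace of dimension $d$. There $\Omega_w$ is holomorphic, and $\|\re\Omega_w\|^2\geq c\|w\|^2$ by (ii). Now (i) gives (\ref{decay2}).
\end{proof}

\subsection{A Hodge Index Argument}
The Wronskian of three holomorphic $2$-forms is
\[
\mathcal{W}(\Omega_0,\Omega_1,\Omega_2)=\Omega_0^{\otimes3}\otimes\big(d(\Omega_1/\Omega_0)\wedge d(\Omega_2/\Omega_0)\big).
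\]
It extends to an alternating trilinear expression in the $1$-jets of the three forms. It is not identically zero exactly when the meromorphic map $[\Omega_0:\Omega_1:\Omega_2]$ to $\CP^2$ has rank two on a dense open set.

\begin{prop}\label{hodge}
There do not exist bounded holomorphic $2$-forms $\Omega_0,\Omega_1,\Omega_2$ on $(\X,J)$, a number $c>0$ and an integer $L>0$ such that $\max_{W_I}|\mathcal{W}(\Omega_0,\Omega_1,\Omega_2)|\geq c$ for every window $I$ of length $L$.
\end{prop}

\begin{proof}
Suppose they exist. The translates of $(J,\Omega_0,\Omega_1,\Omega_2)$ have compact metrizable closure in $C^\infty_{loc}$. Let $\mathcal{M}$ be a minimal nonempty closed invariant subset of it. The lower bound on the Wronskian passes to limits. So each $z\in\mathcal{M}$ consists of a bounded complex structure and three forms that define a meromorphic map $\Phi_z$ of generic rank two.

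\emph{Step 1: controlled collars.} Let $N=W_{[-\epsilon,\epsilon]}$ be a collar of $Y_0$ containing no critical point of $\tau$. Consider the graph of $\Phi_z$ over the interior points of $N$ at which the three forms do not all vanish, and let $G_z$ be its closure in $N\times\CP^2$. For each $y\in N\times\CP^2$ the function $z\mapsto\dist(y,G_z)$ is upper semicontinuous. By Baire's theorem there is $z\in\mathcal{M}$ at which these functions are continuous for a countable dense set of points $y$. They are $1$-Lipschitz in $y$, so $G_{z'}\to G_z$ in the Hausdorff metric as $z'\to z$.

Choose a thinner collar $N'=W_{[s_1,s_2]}$ in the interior of $N$ that misses the finitely many points of indeterminacy of $\Phi_z$ in $N$. Near $N'$ the set $G_z$ is the graph of a continuous map. Cover $N'$ by finitely many small balls, each of which $\Phi_z$ sends into a small ball of $\CP^2$. For $z'$ close to $z$, the affine coordinates of $\Phi_{z'}$ on these balls are bounded meromorphic functions, hence holomorphic. They converge uniformly as $z'\to z$. By interior estimates, $\Phi_{z'}\to\Phi_z$ smoothly on $N'$.

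Every point of a minimal set is recurrent. So there are integers $n_1<n_2<\cdots$ with $(T^{n_i})^*z\to z$. From now on we use the complex structure of $z$, and we put $N_i=T^{n_i}N'$. After discarding finitely many $i$, the map $\Phi_z$ is holomorphic near every $N_i$, and $\Phi_z\circ T^{n_i}\to\Phi_z$ smoothly on $N'$.

\emph{Step 2: a semipositive form.} Let $\Theta$ be the pullback of the Fubini-Study form by $\Phi_z$. Near a point of indeterminacy it equals $i\partial\bar\partial v$, where $v=\log\sum|f_k|^2$ and the holomorphic functions $f_k$ have an isolated common zero. Replace $v$ by $\kappa(v)$, where $\kappa$ is smooth, convex and nondecreasing, is constant near $-\infty$, and is the identity on $[-A_0,\infty)$. For large $A_0$ this changes $\Theta$ only in a small ball disjoint from the $N_i$. Doing so at each such point, we make $\Theta$ a smooth closed semipositive $(1,1)$-form on $\X$.

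By Step 1, $\Theta$ is uniformly bounded on the collars $N_i$, and $\int_{N_i}\Theta^2\geq c_1>0$ for all $i$. Since $H^2(Y)=0$, we can write $\Theta=d\beta_i$ on $N_i$ with $\|\beta_i\|$ bounded independently of $i$.

\emph{Step 3: truncation.} For $i<k$ let $w_{ik}$ equal $\Theta$ between $N_i$ and $N_k$, and zero beyond them. On the two collars let it be the differential of $\beta_i$, respectively $\beta_k$, multiplied by a fixed cut-off function. Then $w_{ik}$ is closed with compact support, and its $L^2$ norm on the two collars is bounded. Elsewhere it is a semipositive $(1,1)$-form. Consequently
\[
\int w_{ik}\wedge w_{ik}\geq c_1(k-i-1)-C,\qquad \Big|\int w_{ik}\wedge\re\Omega\Big|\leq C\,\|\re\Omega\|
\]
for every $L^2$ form $\Omega$ of type $(2,0)$, with $C$ independent of $i$ and $k$.

Choose two such forms $w',w''$ with disjoint supports, each of self-intersection greater than $4C^2$. By Lemma \ref{harmonic}(iii) there is $w=\lambda'w'+\lambda''w''$ with $\lambda'^2+\lambda''^2=1$ and $u_w=0$. Then $h_w^+=\re\Omega_w$, and Lemma \ref{harmonic}(ii) gives $\|h_w^+\|^2\leq 2C\|h_w^+\|$. Thus
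\[
4C^2<\int w\wedge w\leq\|h^+_w\|^2\leq4C^2,
\]
a contradiction.
\end{proof}

\subsection{The Obstruction}

\begin{proof}[Proof of Theorem \ref{Main1}]
Since $b_1(Y)=0$, Lemma \ref{essential} shows that no bounded complex structure on $\X$ admits a bounded fibration.

We have $H_1(\X)=\bigoplus_iH_1(W_{[i,i+1]})$ and $b_1(X)=1+b_1(W_{[0,1]})$. If $b_1(X)>1$, then $b_1(\X)=\infty$, and Theorem \ref{Main2} gives a bounded fibration. Hence $b_1(X)=1$.

Suppose that $b^+(X)>0$, and take the spaces $\mathcal{H}(j,d)$ of Corollary \ref{twoforms}. Call an integer $j$ \emph{$n$-active} if there are three forms of $L^2$ norm one in
\[
\bigcup_{|i-j|\leq n,\ d\leq n}\mathcal{H}(i,d)
\]
whose Wronskian has norm at least $1/n$ at some point with $|\tau-j|\leq n$.

Assume first that, for some $n$, every integer is $n$-active. For each $j$ choose such a triple $(\Omega_{0,j},\Omega_{1,j},\Omega_{2,j})$. For a large integer $M$ put
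\[
\Omega_k=\sum_{j\in M\Z}\Omega_{k,j}\qquad(k=0,1,2).
\]
By (\ref{decay2}) these are bounded holomorphic forms. For $j\in M\Z$, the $1$-jets of $\Omega_k$ and $\Omega_{k,j}$ differ by $O(e^{-\delta M})$ on $\{|\tau-j|\leq n\}$, uniformly in $j$. If $M$ is large, the Wronskian of the sums has norm at least $1/2n$ somewhere in each of these regions. This contradicts Proposition \ref{hodge}.

Thus for each $n$ there is an integer $j_n$ that is not $n$-active. Pass to a subsequence along which $(T^{j_n})^*J$ converges to a limit $J'$ and, for all $i$ and $d$, orthonormal bases of $(T^{j_n})^*\mathcal{H}(j_n+i,d)$ converge in $C^\infty_{loc}$. By (\ref{decay2}) the limit bases are still orthonormal. They span $d$-dimensional spaces $\mathcal{H}'(i,d)$ of $J'$-holomorphic forms, which satisfy (\ref{decay2}) with $j=i$. Let $\mathcal{S}$ be the union of these spaces.

By (\ref{decay2}), at least half of $\|\Omega\|^2$ for $\Omega\in\mathcal{H}'(i,d)$ is carried by a region $\{|\tau-i|\leq r_d\}$. So $\sup|\Omega|\geq c_d\|\Omega\|$, where $r_d$ and $c_d>0$ do not depend on $i$. A second use of (\ref{decay2}) gives Definition \ref{pencil}(i). The choice of $j_n$ forces the Wronskian of any three members of $\mathcal{S}$ to vanish identically, which gives Definition \ref{pencil}(ii). By Proposition \ref{criterion}, $J'$ admits a bounded fibration. This contradiction shows that $b^+(X)=0$.
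\end{proof}

\section{Applications}\label{App}

\subsection{Foliations without Compact Leaves}

\begin{proof}[Proof of Corollary \ref{examples}]
The leaves are dense because $\vartheta$ is irrational, and $\X$ is the universal cover of $X$. Consider the class $c\in H^2(X;\Z)$ with coefficient $3$ on half of the $\CP^2$ summands and coefficient $1$ on all the other summands. It is characteristic, and
\[
c^2=5a-b=2\chi(X)+3\sign(X).
\]
By Wu's criterion $X$ is almost complex, so $T\F(X,\xi)$ is a complex bundle. On each leaf this structure is homotopic to an integrable one, by the theorem of Gromov quoted in the introduction.

The class $\xi$ has cross-section $S^3$. If $ab\neq0$, then $b^+(X)>0$ in both orientations, and Theorem \ref{Main1} excludes a leafwise complex structure. If $ab=0$, then $X$ is diffeomorphic to a Hopf surface blown up $a+b$ times. Its complex structure pulls back to the leaves.
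\end{proof}

\begin{rem}
The manifold $X=(S^1\times S^3)\#(S^1\times S^3)\#(S^2\times S^2)$ is spin, with vanishing Euler characteristic and signature, so it is parallelizable \cite{DW}. Take $\xi$ dual to a nonseparating $3$-sphere. Then $\F(X,\xi)$ has dense leaves and trivial tangent bundle. By Theorem \ref{Main1} it has no leafwise complex structure.
\end{rem}

\subsection{Negative Euler Characteristic}
We use two standard facts about proper fibrations of complex surfaces over curves with connected fibers \cite[Chapters III and V]{BHPV}. The Euler characteristic of a singular fiber is at least that of a regular fiber. If the regular fiber is a sphere, then the fibration is locally a blow-up of a $\CP^1$-bundle.

\begin{lem}\label{genus}
If $\chi(X)<0$, the regular fiber $\Sigma$ of a bounded fibration $\pi:\X\to B$ is a sphere.
\end{lem}

\begin{proof}
Let $R$ be an integer strictly greater than the variation of $\tau$ on every fiber. For $k\geq1$ choose a compact connected subsurface of $B$ with the following properties: it contains $\pi(W_{[0,k]})$ in its interior, its boundary misses the critical values, and its preimage lies in the interior of $W_{[-R,\,k+R]}$. The complement of this preimage has exactly two unbounded components. Add the bounded components. We obtain a compact connected $U=\pi^{-1}(B_k)$ whose complement has two components, and
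\[
\partial U=Z_-\sqcup Z_+,\qquad Z_-\subset \operatorname{int}W_{[-R,0]},\qquad Z_+\subset\operatorname{int}W_{[k,\,k+R]}.
\]

Suppose $Z_+$ has $l$ components. Both sides of $Z_+$ are connected, so any $l-1$ of the components are dual to independent classes in $H^1(\X)$ supported in $W_{[k,\,k+R]}$. Hence $l$ is bounded independently of $k$. Each component is a $\Sigma$-bundle over a circle, so the Betti numbers of $Z_+$ are bounded. The Mayer-Vietoris sequence for $W_{[k,\,k+R]}$ cut along $Z_+$ now bounds the Betti numbers of $U\cap W_{[k,\,k+R]}$. The same argument applies on the left. Therefore
\[
\chi(U)=k\chi(X)+O(1).
\]

On the other hand $\chi(B_k)\leq0$, since $B_k$ has at least two boundary circles. If $\Sigma$ had positive genus, we would get $\chi(U)\geq\chi(B_k)\chi(\Sigma)\geq0$. This fails for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ruled}]
A complex structure on $X_n$ pulls back to a bounded one on $\X$. Conversely, suppose that $\X$ has a bounded complex structure. Passing to a minimal subset of its set of limits, we find a bounded $J$ such that $J_n=(T^n)^*J\to J$ along a sequence $n\to\infty$. By Lemma \ref{classes}(ii), Theorem \ref{Main2} and Lemma \ref{genus}, $J$ admits a bounded fibration $\pi$ whose regular fibers are spheres.

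Let $Z$ be the hypersurface $Z_+$ from the last proof, for one fixed $k$. Let $N$ be a compact collar of $Z$ that is a union of regular fibers. An embedded holomorphic sphere with trivial normal bundle is a regular solution of the Cauchy-Riemann equation \cite[Section 3.3]{MS}. By the implicit function theorem there are embeddings $\psi_n:N\to\X$, converging to the inclusion in $C^1$, that carry the fibers of $\pi$ to $J_n$-holomorphic spheres.

The map $T^n\psi_n$ then carries these fibers to $J$-holomorphic spheres of self-intersection zero. Each such sphere lies in a fiber of $\pi$, because $B$ is noncompact. It is a regular fiber, because the components of singular fibers have negative self-intersection. So $T^n\psi_n$ preserves fibers and their orientations.

For large $n$ take the compact region between $Z$ and $T^n\psi_n(Z)$, and identify its two ends by $T^n\psi_n$. Since $\psi_n$ is isotopic to the inclusion, the result is diffeomorphic to $X_n$. It maps to a closed oriented surface. The map is an oriented $S^2$-bundle away from finitely many fibers, and near those it agrees with $\pi$. Blowing down in these fibers gives an oriented $S^2$-bundle, and every such bundle underlies a ruled surface. Hence $X_n$ is diffeomorphic to a ruled surface, possibly blown up.
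\end{proof}

\end{document}
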